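\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{rems}[theorem]{Remarks}
\newtheorem*{ex*}{Example}

\DeclareMathOperator{\blup}{blup}
\DeclareMathOperator{\hblup}{\mathcal{H}blup}
\DeclareMathOperator{\GR}{Grass}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tV}{\widetilde{V}}
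\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title{A short construction of the blow-up groupoid\\ of a singular foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mohsen's theorem that the holonomy groupoid of any singular foliation has a blow-up which is a continuous family groupoid, and that the $C^*$-algebra of the foliation maps to that of the blow-up. We blow up the bi-submersions themselves. Their range and source fibers then meet in constant rank, and the charts come from the inverse function theorem. The longitudinal smoothness of the holonomy groupoid is not used.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

By a singular foliation on a manifold $M$ we mean an involutive, locally finitely generated $C^\infty(M)$-module $\cF$ of compactly supported vector fields. The tangent space at $x$ to the leaf through $x$ is $F_x=\{X(x):X\in\cF\}$. Androulidakis and Skandalis \cite{AS09} attached to $\cF$ a holonomy groupoid $\cH(\cF)$ and a full $C^*$-algebra $C^*\cF$. Both are built from bi-submersions, which are manifolds $U$ with two suitable submersions $r,s:U\to M$.

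The topology of $\cH(\cF)$ is in general not even locally Hausdorff. Mohsen \cite{Moh21} found that this defect disappears after a blow-up. The purpose of this article is to give a simpler proof of his result. The mechanism can be seen in an example.

\begin{ex*}
Let $SO(3)$ act on $\R^3$, and let $U=SO(3)\times\R^3$ with $s(g,y)=y$ and $r(g,y)=gy$. The space $\ker ds\cap\ker dr$ has dimension $1$ if $y\neq0$ and dimension $3$ if $y=0$. Now replace $\R^3$ by the space $B$ of pairs $(y,\ell)$, where $\ell$ is a line through $0$ containing $y$. On $SO(3)\times B$, the intersection extends from $\{y\neq0\}$ to a line bundle $K$, given by the rotations about $\ell$. The blow-up groupoid is the quotient by these rotations. All its $s$-fibers are $2$-spheres, including those over the origin.
\end{ex*}

\begin{thmx}[Mohsen \cite{Moh21}]\label{main}
Let $\cF$ be a singular foliation on $M$.
\begin{enumerate}
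\item There is a separable, metrizable, locally compact space $\blup(\cF)$ with a natural proper map $\pi:\blup(\cF)\to M$, which is a homeomorphism over a dense open set $M_{\reg}\subseteq M$.
\item There is a vector bundle $T\cF$ on $\blup(\cF)$ with natural surjections $T\cF_b\to F_{\pi(b)}$, which are bijective when $\pi(b)\in M_{\reg}$.
\item There is a separable, locally metrizable, locally compact groupoid $\hblup(\cF)\rightrightarrows\blup(\cF)$ which is a continuous family groupoid \cite{Pat00} with Lie algebroid $T\cF$. In particular, the $s$-fiber over $b$ is a smooth manifold with tangent space $T\cF_b$ at the unit.
\item Integration along fibers defines a $*$-homomorphism $\fint:C^*\cF\to C^*\hblup(\cF)$ between the full $C^*$-algebras.
\end{enumerate}
\end{thmx}

As in \cite{Moh21}, the groupoid need not be Hausdorff, and the rank of $T\cF$ is only locally constant. The objects we construct are those of \cite{Moh21}, see Remarks \ref{rem:space} and \ref{rem:groupoid}. We also recover the fact that $\hblup(\cF)$ is a Lie groupoid whenever $\blup(\cF)$ is a manifold.

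The heart of the theorem is part 3. Our proof of it has three steps.
\begin{itemize}
\item A bi-submersion $U$ is itself a foliated manifold, so it has a blow-up $\tU$. There $\ker ds$ and $\ker dr$ are transverse subbundles of one vector bundle, so their intersection $K$ is a vector bundle.
\item We identify points of the spaces $\tU$ by means of morphisms and of flows of sections of $K$. These maps are defined on open sets, so every identification between two points extends to nearby regular points.
\item A small slice transverse to $K$ is a chart of the quotient. By the previous step, its injectivity has to be checked only at regular points, where it follows from a one-line formula for flows.
\end{itemize}

\paragraph{Earlier work.}
The proof in \cite{Moh21} starts from Debord's theorem that the fibers $\cH(\cF)_x$ are manifolds \cite{Deb13} and from the description of the isotropy groups in \cite{AZ13}. It shows that the points of $\blup(\cF)$ are Lie subalgebras, that these define foliations of the $\cH(\cF)_x$ compatible with the groupoid operations, and that the leaves are closed. It then forms the quotient manifolds and treats the dependence on parameters. None of these results is used here. For parts 1--3 we need only the formal properties of bi-submersions which enter the definition of $\cH(\cF)$. For part 4 we also use Renault's disintegration theorem, to prove a norm estimate which is left implicit in \cite{Moh21}.

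Several ingredients are borrowed. The blow-up space, the restriction of $K$ to each $s$-fiber, the use of slices as charts and the formula for $\fint$ are due to Mohsen. So is the idea of combining approximation by regular points with the period bounding lemma \cite{AR67,Ozo72}, which Debord had applied to holonomy groupoids. Building a groupoid from pieces which are determined on a dense regular set goes back to Bigonnet and Pradines \cite{BP85} and to Debord \cite{Deb01}. We describe $\blup(\cF)$ through arbitrary generators, as Louis does \cite{Lou25}. Vector fields tangent to both fibers of a bi-submersion, before blowing up, are studied in \cite{LL25}. Related groupoids for filtrations of H\"ormander type are constructed in \cite{Moh22,LeB26}.

\paragraph{Structure of the article.}
Section \ref{sec:space} proves parts 1 and 2 and applies them to bi-submersions. Section \ref{sec:groupoid} proves parts 3 and 4.

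\section{Blow-up construction}\label{sec:space}

Manifolds are Hausdorff and second countable. We write $\exp_X^\lambda$ for the flow of a vector field $X$ at time $\lambda$, and $\exp_X=\exp_X^1$. A map defined on a subset of a manifold is called \emph{smooth} if it is locally the restriction of a smooth map. If $B$ is such a subset, then the inverse function theorem and the existence and smoothness of local flows hold on $\R^n\times B$, with the point of $B$ as a parameter. Indeed, one extends the data locally, applies the usual statement and restricts.

\subsection{Regular points and blow-up space}

\paragraph{Regular points.}
Let $M_{\reg}$ be the open set on which $\dim F_x$ is locally constant. It is dense: by lower semi-continuity, the points of a nonempty open set at which $\dim F_x$ is largest belong to $M_{\reg}$. Over $M_{\reg}$, the spaces $F_x$ form a vector bundle $F$.

\paragraph{Local models.}
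Let $\mathbf X=(X_1,\dots,X_k)$ generate $\cF$ on an open set $O$. For $y\in O$, define $\natural_y:\R^k\to F_y$ by $\natural_y(v)=\sum v_iX_i(y)$. Let $\GR(\R^k)$ be the compact manifold of all linear subspaces of $\R^k$, and put
$$B_{\mathbf X}=\overline{\{(y,\ker\natural_y):y\in O\cap M_{\reg}\}}\subseteq O\times\GR(\R^k).$$
Let $E_{\mathbf X}$ be the vector bundle on $B_{\mathbf X}$ with fiber $\R^k/L$ at $(y,L)$. We note three properties.
\begin{itemize}
\item The projection $B_{\mathbf X}\to O$ is proper.
\item Over $O\cap M_{\reg}$, the set $B_{\mathbf X}$ is the graph of a smooth map. We thus regard $O\cap M_{\reg}$ as a dense open subset of $B_{\mathbf X}$.
\item By continuity, $L\subseteq\ker\natural_y$ for all $(y,L)\in B_{\mathbf X}$. So $\natural_y$ induces a surjection $\R^k/L\to F_y$, which is bijective if $y$ is regular.
\end{itemize}

We shall often argue \emph{by density}. This refers to one of two facts. Continuous maps to a Hausdorff space which agree at regular points are equal. A continuous section of a vector bundle which lies in a given subbundle at regular points lies in it everywhere.

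\begin{lem}\label{lem:generators}
Let $\mathbf X'=(X'_1,\dots,X'_{k'})$ also generate $\cF$ on $O$. The identity maps of $O\cap M_{\reg}$ and of $F$ extend uniquely to a diffeomorphism $B_{\mathbf X}\simeq B_{\mathbf X'}$ and a smooth isomorphism $E_{\mathbf X}\simeq E_{\mathbf X'}$.
\end{lem}
\begin{proof}
Choose smooth matrix-valued functions $a,a'$ on $O$ with $\natural'a=\natural$ and $\natural a'=\natural'$. The image of $1-a'(y)a(y)$ lies in $\ker\natural_y$. By density, it lies in $L$ for every $(y,L)\in B_{\mathbf X}$. Hence the map $\R^{k'}\to\R^k/L$ induced by $a'(y)$ is onto. This is an open condition on $(y,L)\in O\times\GR(\R^k)$, and where it holds the kernel $a'(y)^{-1}L$ depends smoothly on $(y,L)$. At a regular point of $B_{\mathbf X}$ this kernel is $\ker\natural'_y$.

Therefore $(y,L)\mapsto(y,a'(y)^{-1}L)$ is a smooth map $B_{\mathbf X}\to B_{\mathbf X'}$, along which $a'$ identifies $E_{\mathbf X'}$ with $E_{\mathbf X}$. By density, exchanging $\mathbf X$ and $\mathbf X'$ gives the inverse maps, and the extensions are unique.
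\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 1 and 2]
By uniqueness, the maps of Lemma \ref{lem:generators} satisfy the cocycle condition. So the local models glue to a space $\pi:\blup(\cF)\to M$ and a vector bundle $T\cF$ on it. The space is Hausdorff, second countable and locally compact, because $M$ and the sets $\pi^{-1}(O)=B_{\mathbf X}$ are. Hence it is separable and metrizable. The remaining assertions are local over $M$ and were noted above.
\end{proof}

From now on we write $B=\blup(\cF)$. By Lemma \ref{lem:generators}, smooth maps on $B$ are well defined. For $X\in\cF$, the section $X|_{M_{\reg}}$ of $F$ extends uniquely to a smooth section $\overline X$ of $T\cF$: if $X=\sum f_iX_i$ on $O$, then $\overline X(y,L)=(f_i(y))_i\bmod L$. These sections span every fiber of $T\cF$.

\begin{rem}\label{rem:space}
Let $\cF_x=\cF/I_x\cF$, where $I_x$ is the ideal of functions vanishing at $x$. Take generators near $x$ whose classes form a basis of $\cF_x$, so that $\R^k=\cF_x$. Then $B_{\mathbf X}$ and $E_{\mathbf X}$ are the local descriptions of $\blup(\cF)$ and $T\cF$ in \cite[Section 2.2]{Moh21}.
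\end{rem}

\subsection{Blow-up of a bi-submersion}

\paragraph{Submersions.}
Let $\phi:U\to M$ be a submersion. In coordinates in which $\phi$ is a projection $(u,y)\mapsto y$, the foliation $\phi^{-1}\cF$ is generated by the $\partial_{u_j}$ together with generators $X_i$ of $\cF$. Its regular set is $\phi^{-1}(M_{\reg})$, and the kernel associated with these generators at $(u,y)$ is $0\oplus\ker\natural_y$. Consequently
\begin{equation}\label{eq:pullback}
\blup(\phi^{-1}\cF)=U\times_{\phi,\pi}B,\qquad 0\to\ker d\phi\to T(\phi^{-1}\cF)\xrightarrow{d\phi}\phi^*T\cF\to0,
\end{equation}
where the sequence is exact. Here $\phi$ also denotes the projection to $B$, and bundles on $U$ are pulled back to the blow-up without change of notation. The maps in \eqref{eq:pullback} are the obvious ones at regular points, so by density they do not depend on the coordinates.

\paragraph{Bi-submersions.}
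A bi-submersion \cite{AS09} is a manifold $U$ with submersions $r,s:U\to M$ such that
$$s^{-1}\cF=r^{-1}\cF=\Gamma_c(\ker ds)+\Gamma_c(\ker dr).$$
Call this foliation $\cF_U$, and put $\tU=\blup(\cF_U)$. Applying \eqref{eq:pullback} to $s$ and to $r$ gives
$$U\times_{s,\pi}B=\tU=U\times_{r,\pi}B.$$
In particular $s$ and $r$ extend to smooth maps $s,r:\tU\to B$. Their fibers are copies of the fibers of $s$ and $r$ in $U$, with tangent bundles $\ker ds$ and $\ker dr$. A point $z\in\tU$ is regular if and only if $s(z)$ is regular, if and only if $r(z)$ is regular.

\begin{prop}\label{prop:K}
Let $K$ be the intersection of $\ker ds$ and $\ker dr$ inside $T\cF_U$.
\begin{enumerate}
\item $K$ is a smooth vector bundle on $\tU$, and there are exact sequences
\begin{equation}\label{eq:K}
0\to K\to\ker ds\xrightarrow{dr}r^*T\cF\to0,\qquad 0\to K\to\ker dr\xrightarrow{ds}s^*T\cF\to0.
\end{equation}
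\item A smooth local section of $K$ has the same local flow on $\tU$ whether it is regarded as a vector field along the $s$-fibers or along the $r$-fibers. This flow preserves $s$ and $r$.
\end{enumerate}
\end{prop}
\begin{proof}
The sections $\overline Z$ with $Z\in\cF_U$ span $T\cF_U$. By the definition of a bi-submersion, it follows that $T\cF_U=\ker ds+\ker dr$. So $\ker ds$ maps onto $T\cF_U/\ker dr=r^*T\cF$, with kernel $K$. The same holds with $r$ and $s$ exchanged, which proves 1.

Over the regular set, $K$ is the ordinary intersection inside $TU$, so the two flows are flows of the same vector field there. They agree by density. The first preserves $s$ and the second preserves $r$.
\end{proof}

\section{Blow-up groupoid}\label{sec:groupoid}

\subsection{Holonomy groupoid and its blow-up}

\paragraph{Holonomy groupoid.}
We recall what we need from \cite[Sections 2 and 3.1]{AS09}. A morphism of bi-submersions is a smooth map commuting with $r$ and $s$.
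\begin{itemize}
\item If $U$ and $V$ are bi-submersions, so are $U^{-1}$, which is $U$ with $r$ and $s$ exchanged, and $U\circ V=U\times_{s,r}V$.
\item If $X_1,\dots,X_k\in\cF$ induce a basis of $\cF_x$, a neighbourhood of $(0,x)$ in $\R^k\times M$ is a bi-submersion for $s(v,y)=y$ and $r(v,y)=\exp_{\sum v_iX_i}(y)$. The path holonomy atlas is generated, under inverses and products, by countably many of these. We consider only bi-submersions which locally admit morphisms to members of this countable atlas, and we take them up to isomorphism, so that they form a set.
\item The relation ``some locally defined morphism sends $u$ to $v$'' is an equivalence relation on $\bigsqcup U$ \cite[Corollary 2.11]{AS09}. The quotient is the groupoid $\cH(\cF)$, whose operations are induced by $U^{-1}$ and $U\circ V$. Its unit at $x$ is represented by $\sigma(x)$, where $\sigma$ is any local section of both $r$ and $s$ in some $U$.
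\end{itemize}

These operations pass to the blow-ups. A morphism $\phi:U\to V$ lifts to $\widetilde\phi=\phi\times\id_B:\tU\to\tV$. By density, it does not matter whether we use $s$ or $r$ to write this formula, so $\widetilde\phi$ commutes with both. Moreover
$$\widetilde{U^{-1}}=\tU,\qquad\widetilde{U\circ V}=U\times_{s,\pi\circ r}\tV=\tU\times_{s,r}\tV.$$
On the last space $s(z,z')=s(z')$, and $r(z,z')=r(z)$ by density.

\paragraph{Moves.}
\begin{dfn}
A \emph{move} is a finite composite of maps of the following two kinds, each defined on an open subset of some $\tU$:
\begin{itemize}
\item lifts of locally defined morphisms of bi-submersions;
\item flows $\exp_\xi$ of smooth local sections $\xi$ of $K$.
\end{itemize}
Two points of $\bigsqcup\tU$ are equivalent if some move sends the first to the second. We denote the quotient by $G=\hblup(\cF)$, give it the quotient topology, and write $q$ for the quotient map and $q_U$ for its restriction to $\tU$.
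\end{dfn}

The relation is symmetric because the relation defining $\cH(\cF)$ is symmetric and flows can be reversed. A move $m$ is smooth, has open domain, commutes with $r$ and $s$, and satisfies $q\circ m=q$. In particular $r$ and $s$ descend to $G$. Also $q$ is open, since the saturation of an open set $\Omega$ is the union of the open sets $m^{-1}(\Omega)$.

\begin{prop}\label{prop:groupoid}
With $\sigma$ as above, the formulas
$$q_U(z)\,q_V(z')=q_{U\circ V}(z,z'),\qquad q_U(z)^{-1}=q_{U^{-1}}(z),\qquad 1_b=q(\sigma(\pi(b)),b)$$
make $G$ a groupoid over $B$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:K}, exchanging $r$ and $s$ sends moves to moves. So the inverse is well defined.

For the product, we check that $m\times\id_{\tV}$ is a move whenever $m$ is. This is clear if $m$ is the lift of a morphism. If $m=\exp_\xi$, then $m\times\id=\exp_{(\xi,0)}$. The vector field $(\xi,0)$ is tangent to the $s$-fibers of $\widetilde{U\circ V}$ and lies in $K$ at regular points, so it lies in $K$ by density. Moves in the second factor are handled by inversion, since $(U\circ V)^{-1}\simeq V^{-1}\circ U^{-1}$.

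If $u$ and $v$ represent the same element of $\cH(\cF)$, then $q(u,b)=q(v,b)$ for every $b$ over $s(u)$. Also $r(1_b)=b$ by density. The groupoid axioms therefore follow from those of $\cH(\cF)$.
\end{proof}

\begin{rems}\label{rem:groupoid}
\begin{enumerate}
\item Over $M_{\reg}$, the flow of a section of $K$ is itself a morphism. So $G$ and $\cH(\cF)$ have the same restriction to $M_{\reg}$.
\item The groupoid $G$ is that of \cite[Section 2.4]{Moh21}. There, the fiber over $b=(x,L)$ is the leaf space of the foliation of $\cH(\cF)_x$ which is given, on the $s$-fibers of bi-submersions, by the kernel of $\ker dr\to\cF_x/L$. By \eqref{eq:K} this kernel is $K$, and two points lie on the same leaf of $K$ exactly when finitely many flows of local sections join them. So the two equivalence relations on $\bigsqcup\tU$ coincide. The topologies agree as well: $\bigsqcup U\to\cH(\cF)$ is an open surjection, hence so is $\bigsqcup\tU\to\cH(\cF)\times_{s,\pi}B$.
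\end{enumerate}
\end{rems}

\subsection{Continuous family groupoid}

\begin{theorem}\label{thm:charts}
Let $z_0\in\tU$ and $b=s(z_0)$. There are open balls $W\subseteq\R^l$ and $T\subseteq\R^n$ around $0$, an open neighbourhood $N$ of $b$, and smooth coordinates $(w,t,c)\in W\times T\times N$ near $z_0=(0,0,b)$ with the following properties.
\begin{enumerate}
\item One has $s(w,t,c)=c$ and $q(w,t,c)=q(0,t,c)$, and the $\partial_{w_j}$ form a frame of $K$.
\item The map $\chi:T\times N\to G$ given by $\chi(t,c)=q(0,t,c)$ is an open embedding.
\end{enumerate}
\end{theorem}

The proof uses the following form of the period bounding lemma.

\begin{lem}\label{lem:period}
Let $X_1,\dots,X_n\in\cF$ and $x_0\in M$, and write $X_v=\sum v_iX_i$. For $(v,x)$ close enough to $(0,x_0)$, the equality $\exp_{X_v}(x)=x$ implies $X_v(x)=0$.
\end{lem}
\begin{proof}
A vector field is invariant under its own flow. So in a chart around $x_0$,
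$$\exp_{X_v}(x)-x=\Big(\int_0^1d_x\exp^\lambda_{X_v}\,d\lambda\Big)X_v(x).$$
The matrix in parentheses tends to the identity as $(v,x)\to(0,x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charts}]
\emph{Coordinates.} Near $z_0$, identify $\tU$ with an open subset of $\R^l\times\R^n\times B$ in such a way that $s$ is the last projection, $z_0=(0,0,b)$ and $K_{z_0}=\R^l\times0$. Let $\xi_1,\dots,\xi_l$ be a local frame of $K$. The map
$$(w,t,c)\mapsto\exp_{\sum w_j\xi_j}(0,t,c)$$
preserves $c$, and its derivative in $(w,t)$ at $(0,0,b)$ is invertible. We use it to define new coordinates. In these coordinates $q$ does not depend on $w$, and hence neither does $r$. So the $\partial_{w_j}$ lie in $K$ at regular points, and by density everywhere. This proves 1.

The map $\chi$ is continuous. It is open because $\chi(\Omega)=q(W\times\Omega)$. It remains to make it injective by shrinking $T$ and $N$. Put $R(t,c)=r(0,t,c)$.

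\emph{Injectivity at regular points.} We claim that, after shrinking, $t\mapsto R(t,y)$ is injective on $T$ for every regular $y\in N$.

By 1 and \eqref{eq:K}, $dr$ maps the span of the $\partial_{t_i}$ isomorphically onto $r^*T\cF$. After shrinking, choose $X_1,\dots,X_n\in\cF$ such that the $\overline{X_i}$ form a frame of $T\cF$ on $R(T\times N)$. For $v\in\R^n$, let $Y_v$ be the vector field on $T\times N$, tangent to $T$, with $dr(Y_v)=\overline{X_v}\circ R$. For regular $y$, the map $R(\cdot,y):T\to M_{\reg}$ relates $Y_v$ to $X_v$. Thus, whenever the left-hand side is defined,
\begin{equation}\label{eq:related}
R(\exp_{Y_v}(t,y))=\exp_{X_v}(R(t,y)).
\end{equation}
The linear map $v\mapsto Y_v(0,b)$ is bijective. By the inverse function theorem, for $(t',t,c)$ near $(0,0,b)$ the equation
$$\exp_{Y_v}(t,c)=(t',c)$$
has a continuous solution $v=v(t',t,c)$ with $v(0,0,b)=0$. Shrink $T$ and $N$ so that, for all $t,t'\in T$ and $c\in N$, this solution is defined and Lemma \ref{lem:period}, with $x_0=\pi(R(0,b))$, applies to the pair $(v,\pi(R(t,c)))$.

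Now let $y\in N$ be regular and suppose that $R(t,y)=R(t',y)=x$. With $v=v(t',t,y)$, equation \eqref{eq:related} gives $\exp_{X_v}(x)=x$, so $X_v(x)=0$. Since $x$ is regular, the $X_i(x)$ form a basis of $T\cF_x=F_x$. Hence $v=0$ and $t'=t$.

\emph{Injectivity everywhere.} Suppose that $\chi(t,c)=\chi(t',c')$. Then $c=c'$, and some move $m$ sends $(0,t,c)$ to $(0,t',c)$. Choose regular points $y_i\to c$. For large $i$,
$$m(0,t,y_i)=(w_i,t_i,y_i)\in W\times T\times N,\qquad\text{with }t_i\to t'.$$
As $m$ preserves $r$, we have $R(t,y_i)=R(t_i,y_i)$. The claim gives $t_i=t$, and so $t'=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
\emph{Topology.} The charts $\chi$ cover $G$, so $G$ is locally metrizable and locally compact. It is the image of countably many spaces $\tU$ under the open map $q$. So it is second countable, and in particular separable.

\emph{Smoothness.} Suppose that two charts satisfy $\chi(t,c)=\chi'(t',c)$, and let $m$ be a move sending $(0,t,c)$ to $(0,t',c)$. Near $(t,c)$, the map $\chi'^{-1}\circ\chi$ is $m(0,\cdot,\cdot)$ followed by the projection which forgets $w$. It is thus smooth and preserves the $B$-coordinate.

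In the coordinates of Theorem \ref{thm:charts}, $q$ is the projection $(w,t,c)\mapsto(t,c)$. So $q$ is smooth and has smooth local sections. It follows that $r$ is smooth on $G$. By the formulas of Proposition \ref{prop:groupoid}, so are the product, the inverse and the unit map.

Paterson's definition \cite[Definition 3]{Pat00} asks that $(G,s)$ and $(G,r)$ be continuous families of manifolds, that inversion be an isomorphism between them, and that the product be a morphism of continuous families. This means that the changes of charts and the operations are smooth along the fibers, with all fiberwise derivatives continuous. Take the charts $\chi$ for $(G,s)$ and their composites with inversion for $(G,r)$. All the maps concerned are then smooth in every variable, so the conditions hold.

Each fiber $G_b=s^{-1}(b)$ is Hausdorff. Indeed, its diagonal is defined by the condition $r(\gamma)=r(\gamma')$ followed by the condition $\gamma^{-1}\gamma'=1_b$. Both are closed, since $B$ is Hausdorff and points of $G$ are closed.

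\emph{Lie algebroid.} In a chart, the tangent bundle to the $s$-fibers of $G$ is $\ker ds/K$. So \eqref{eq:K} gives an isomorphism $\theta$ from this bundle to $r^*T\cF$. For regular $y$, it is the differential of $r:G_y\to M$. By density, $\theta$ is independent of the chart and invariant under right translations. Restricting it to the units identifies the Lie algebroid of $G$ with $T\cF$.

On a regular fiber, $r$ is an immersion which relates the right invariant vector field $\theta^{-1}(\overline X\circ r)$ to $X$. Hence the anchor of $\overline X$ is the continuous extension of $X|_{M_{\reg}}$, and $[\overline X,\overline{X'}]=\overline{[X,X']}$ by density.
\end{proof}

\begin{rem}
If $B$ is a smooth manifold, the same charts make $G$ a Lie groupoid, possibly non-Hausdorff.
\end{rem}

\subsection{Integration}

\paragraph{Convolution algebras.}
Write $|E|$ and $|E|^{1/2}$ for the bundles of densities and half-densities of a vector bundle $E$, and put
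$$\Omega^{1/2}U=|\ker ds|^{1/2}\otimes|\ker dr|^{1/2},\qquad\Omega^{1/2}G=|r^*T\cF|^{1/2}\otimes|s^*T\cF|^{1/2}.$$
The convolution algebra $C_c(G)$ is spanned by the continuous compactly supported sections of $\Omega^{1/2}G$ over Hausdorff open sets, extended by zero. Its full completion is $C^*G$.

The $*$-algebra $\cA$ of \cite[Section 4.3]{AS09} is spanned by the classes of smooth sections $f\in\Gamma_c(\Omega^{1/2}U)$. Its relations come from identifying $f$ with its fiber integral $\phi_!f$ whenever $\phi:U\to V$ is a morphism and a submersion. The adjoint $f^*$ is the complex conjugate of $f$, regarded on $U^{-1}$. The product of $f$ with $g\in\Gamma_c(\Omega^{1/2}V)$ is $f\otimes g$ on $U\circ V$.

By \eqref{eq:K}, we have $\Omega^{1/2}U=|K|\otimes q^*\Omega^{1/2}G$ on $\tU$. The pullback of $f$ to $\tU$ has compact support because $\pi$ is proper. By Theorem \ref{thm:charts}, $q_U$ is locally a projection whose fibers have tangent bundle $K$. We can therefore define
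$$\Big(\fint f\Big)(\gamma)=\int_{q_U^{-1}(\gamma)}f.$$
A partition of unity on $\tU$ subordinate to the coordinates of Theorem \ref{thm:charts} shows that $\fint f\in C_c(G)$.

\begin{prop}\label{prop:hom}
The map $\fint$ is a $*$-homomorphism $\cA\to C_c(G)$.
\end{prop}
\begin{proof}
We need the three identities
$$\fint f^*=\Big(\fint f\Big)^*,\qquad\fint\phi_!f=\fint f,\qquad\fint f\otimes g=\Big(\fint f\Big)*\Big(\fint g\Big).$$
The first holds because the construction is symmetric in $r$ and $s$.

For the second, $q_U=q_V\circ\widetilde\phi$, and $\widetilde\phi$ has the same fibers as $\phi$. For the third, $q_{U\circ V}$ is the composite
$$\tU\times_{s,r}\tV\xrightarrow{q_U\times q_V}G\times_{s,r}G\xrightarrow{\text{product}}G.$$
The fiber of the first map over $(\gamma,\gamma')$ is $q_U^{-1}(\gamma)\times q_V^{-1}(\gamma')$, and convolution is integration along the fibers of the second. All these maps restrict to submersions between $s$-fibers. So both identities are instances of Fubini's theorem, with the densities factored by means of the exact sequences
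$$0\to\ker d\phi\to K_U\to K_V\to0,\qquad0\to K_U\oplus K_V\to K_{U\circ V}\to T\cF\to0.$$
In the second sequence, $T\cF$ is taken at the middle point $s(z)=r(z')$. These factorisations agree with the ones used to define $\phi_!f$ and $f\otimes g$. Indeed, at regular points they are induced by the same inclusions and quotients of tangent spaces, and the general case follows by density.
\end{proof}

\paragraph{Completions.}
We recall the norm on $\cA$ from \cite[Section 4.4]{AS09}. A Riemannian metric on $M$ is used there to identify the two factors of $\Omega^{1/2}U$. This turns $|f|$ into a Borel density $\alpha$ along the $s$-fibers, and also into a Borel density $\beta$ along the $r$-fibers, with $|f|=\alpha^{1/2}\beta^{1/2}$. One sets
$$\norm f_1=\max\Big(\sup_{x\in M}\int_{s^{-1}(x)}\alpha,\ \sup_{x\in M}\int_{r^{-1}(x)}\beta\Big).$$
Then $C^*\cF$ is the enveloping $C^*$-algebra of $\cA$ for the resulting quotient seminorm. Part 4 of Theorem \ref{main} therefore follows from Proposition \ref{prop:hom} and the next estimate, in which the choice of identification plays no role.

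\begin{prop}
Let $f\in\Gamma_c(\Omega^{1/2}U)$. Suppose that $|f|=\alpha^{1/2}\beta^{1/2}$, where $\alpha$ and $\beta$ are nonnegative Borel densities along the $s$-fibers and the $r$-fibers of $U$ respectively, of mass at most $C$ on each fiber. Then $\norm{\fint f}_{C^*G}\leq C$.
\end{prop}
\begin{proof}
Fix a positive continuous section of $|T\cF|$. It trivialises $\Omega^{1/2}G$. It also gives a Haar system $(\lambda^b)$ on the $r$-fibers of $G$, and its image $(\lambda_b)$ under inversion on the $s$-fibers.

Pull $\alpha$ and $\beta$ back to $\tU$ and integrate them along the fibers of $q_U$, using \eqref{eq:K}. This gives Borel functions $\alpha',\beta':G\to[0,\infty]$. The fibers of $s$ and $r$ in $\tU$ are copies of those in $U$. So Fubini's theorem and the Cauchy--Schwarz inequality give
$$\int\alpha'\,d\lambda_b\leq C,\qquad\int\beta'\,d\lambda^b\leq C,\qquad\Big|\fint f\Big|\leq\sqrt{\alpha'\beta'}.$$

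Since $C^*G$ is separable, it suffices to bound $\Pi(\fint f)$ for a nondegenerate representation $\Pi$ on a separable Hilbert space. We apply Renault's disintegration theorem, which holds for second countable, locally compact, locally Hausdorff groupoids with a Haar system and Hausdorff unit space \cite[Theorem 7.8]{MW08}. It provides a measure $\mu$ on $B$ for which $\nu=\int\lambda^b\,d\mu(b)$ and $\nu^{-1}=\int\lambda_b\,d\mu(b)$ are equivalent, a Borel field of Hilbert spaces $(H_b)$, and unitaries $\Pi_\gamma:H_{s(\gamma)}\to H_{r(\gamma)}$. Up to equivalence, $\Pi$ acts on $\int^\oplus H_b\,d\mu(b)$ by
$$\langle\Pi(h)\zeta,\eta\rangle=\int_Gh(\gamma)\,\langle\Pi_\gamma\zeta(s(\gamma)),\eta(r(\gamma))\rangle\Big(\frac{d\nu^{-1}}{d\nu}(\gamma)\Big)^{1/2}d\nu(\gamma).$$
For $h=\fint f$, a second application of the Cauchy--Schwarz inequality gives
\[
|\langle\Pi(h)\zeta,\eta\rangle|^2\leq\int_G\alpha'(\gamma)\norm{\zeta(s(\gamma))}^2d\nu^{-1}(\gamma)\int_G\beta'(\gamma)\norm{\eta(r(\gamma))}^2d\nu(\gamma)\leq C^2\norm\zeta^2\norm\eta^2.\qedhere
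\]
\end{proof}

\end{document}
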